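\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\T}{\mathsf{T}}
\newcommand{\rT}{\widetilde{\mathsf{T}}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
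\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\incl}{\mathrm{incl}}

\title[Cellular length of fusion systems]{Cellular length of fusion systems and desuspension of stable splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many cone attachments are needed to build a suspension of the classifying space of a saturated fusion system, up to a retract, from suspended classifying spaces of $p$-groups. The answer is the same for every positive number of suspensions, and it is given by the homology of $p$-subgroup complexes. It applies to finite groups, exotic fusion systems, compact Lie groups and $p$-compact groups. We also decide when the classical stable splittings of these classifying spaces exist after finitely many suspensions.
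\end{abstract}

\maketitle

\section*{Introduction}

Let $\F$ be a saturated fusion system over a finite $p$-group $S$. Its classifying space $B\F$ is known to be made out of $BS$ in two senses. In stable homotopy theory, $B\F$ is a retract of $BS$. For a finite group this comes from the transfer, and in general it is a theorem of Ragnarsson \cite{Ra}. In unstable homotopy theory, Carri\'on Santiago, Castellana and Gavira-Romero \cite{CCG} proved that $B\F$ is $BS$-cellular in the sense of Dror Farjoun \cite{DF}, and they determined all finite $p$-groups $P$ for which $B\F$ is $BP$-cellular.
\medskip

The proof in \cite{CCG} shows that a certain nullification is contractible, so it does not say how many steps the construction takes. The stable result suggests that, after enough suspensions, a retraction might suffice. Indeed, the stable section exists on each finite skeleton after finitely many suspensions, and if $S$ is normal in $\F$ a classical averaging argument gives a section after one. In this work we show that this is the only case in which a finite suspension splits, and we compute the exact number of steps in all the others.
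\medskip

We allow $S$ to be a discrete $p$-toral group, so that compact Lie groups and $p$-compact groups are included \cite{BLO2}. Spaces are considered up to mod $p$ equivalence, and $X^\wedge$ denotes the localization of $X$ at mod $p$ homology. A \emph{block} is a wedge of finite type of spheres and suspensions $\Sigma^jBP$, where the groups $P$ are arbitrary discrete $p$-toral groups. The \emph{cellular length} $\ell(X)$ is the least $n$ such that $X$ is a retract of a space obtained from a block by attaching, $n$ times, the cone on a block (Definition~\ref{d:length}). Write $\Sp(\Gamma)$ for the poset of nontrivial $p$-subgroups of a finite group $\Gamma$. The following is our main result.
\medskip

\noindent{\bf Theorem~\ref{t:main}.}
{\it Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$. For every $k\geq1$,
\[
\ell(\Sigma^kB\F)=\max\bigl\{i \;\big|\; \widetilde H^{i-1}\bigl(\Sp(\Out_\F(Q));\Fp\bigr)\neq0\text{ for some $\F$-centric }Q\leq S\bigr\}.
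\]}

Thus the length is constant along the sequence of suspensions, even in the cases where the transfer makes it zero stably. For $PSL_n(p^a)$ it equals $n-2$, and for $U(n)$ it is at least $\lfloor n/p\rfloor$. The case of length zero reads as follows.
\medskip

\noindent{\bf Corollary~\ref{c:retract}.}
{\it The following are equivalent.
\begin{enumerate}[(a)]
\item For some $k\geq 0$, the space $(\Sigma^kB\F)^\wedge$ is a retract of $A^\wedge$ for some block $A$.
\item The map $(\Sigma BS)^\wedge\to(\Sigma B\F)^\wedge$ has a homotopy section.
\item $S$ is normal in $\F$.
\end{enumerate}}
\medskip

The transfer also splits $BG$ off $BH$ whenever $H$ contains a Sylow subgroup of $G$. The best known case is the Becker--Gottlieb splitting for the normalizer of a maximal torus \cite{BG}. Theorem~\ref{t:relative} gives an obstruction to desuspending such splittings, with the following consequence.
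\medskip

\noindent{\bf Corollary~\ref{c:Lie}.}
{\it Let $G$ be a compact Lie group, $S$ a maximal discrete $p$-toral subgroup, and $H$ a closed subgroup containing $N_G(S)$. Then $(\Sigma^kBH)^\wedge\to(\Sigma^kBG)^\wedge$ has a homotopy section for some $k$ if and only if $BH\to BG$ is a mod $p$ equivalence. If $G$ is connected and $H$ is the normalizer of a maximal torus, this happens if and only if $p$ does not divide the order of the Weyl group.}
\medskip

Finally we consider the stable splittings of $BU(n)$ and $BO(n)$ due to Snaith \cite{Sn} and Mitchell--Priddy \cite{MP}.
\medskip

\noindent{\bf Theorem~\ref{t:unitary}.}
{\it Let $2\leq m<n$ and $k\geq1$. The map $(\Sigma^kBU(m))^\wedge\to(\Sigma^kBU(n))^\wedge$ has a homotopy retraction if and only if $n<p$. For $p=2$, the map $(\Sigma^kBO(m))^\wedge\to(\Sigma^kBO(n))^\wedge$ has no homotopy retraction.}
\medskip

The upper bound in Theorem~\ref{t:main} comes from the subgroup decomposition of $B\F$ and the computation of higher limits by Jackowski--McClure--Oliver \cite{JMO}, Broto--Levi--Oliver \cite{BLO1,BLO2} and Grodal \cite{Gr}. The lower bound has to exclude all other constructions, including those whose cells and attaching maps are unrelated to $\F$. We use two known tools. One is a form of the Sullivan conjecture: for a finite $p$-group $P$, the functor $\map(BP,-)$ preserves pushouts of $p$-profinite spaces (see Dwyer--Zabrodsky \cite{DZ}, Lannes \cite{La}, Morel \cite{Mo} and Lurie \cite{Lu}). The other is the ghost lemma of Kelly \cite{Ke} and Christensen \cite{Chr}.

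After suspension, these tools only give access to functors defined on all finite $p$-groups and all homomorphisms. The key step is Proposition~\ref{p:coefficients}, which shows that such functors already detect the higher limits contributed by each centric radical subgroup. A different count of steps in a cellular class, using arbitrary homotopy colimits, was introduced by Chach\'olski, Dwyer and Intermont \cite{CDI}.
\medskip

{\bf Outline of this paper.} Section~\ref{s:fusion} collects what we need about fusion systems and higher limits. Section~\ref{s:length} defines the cellular length and proves the upper bound. Section~\ref{s:ghosts} develops the obstruction used for the lower bound. The main theorem is proved in Section~\ref{s:main}, and Section~\ref{s:splittings} treats the classical splittings.

\section{Fusion systems and higher limits}\label{s:fusion}

We follow \cite{BLO2} for saturated fusion systems over discrete $p$-toral groups. A reader interested only in finite $p$-groups can take $P_0=1$ and $P^\bullet=P$ below. We write $\Rep(P,Q)=\Inn(Q)\backslash\Hom(P,Q)$, and $V^\vee$ for the dual of an $\Fp$-vector space or complex. Homology and cohomology have coefficients in $\Fp$.

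\begin{recollection}[{\cite[Section 1]{BLO2}}]\label{r:toral}
A \emph{discrete $p$-toral group} $P$ has a normal subgroup $P_0\cong(\Z/p^\infty)^r$ whose quotient is a finite $p$-group. It is the union of an increasing sequence of finite $p$-groups. Its \emph{order} is the pair $(r,|P/P_0|)$, and orders are compared lexicographically. A proper subgroup has smaller order and is properly contained in its normalizer. If $A$ is a finite $p$-group, then $\Rep(A,P)$ is finite and
\[
\map(BA,BP^\wedge)\simeq\coprod_{[\rho]\in\Rep(A,P)}BC_P(\rho(A))^\wedge .
\]
\end{recollection}

A nontrivial normal subgroup of $P$ contains a nontrivial finite normal subgroup of $P$, and therefore it meets $Z(P)$ nontrivially.

From now on $\F$ is a saturated fusion system over a discrete $p$-toral group $S$.

\begin{recollection}[{\cite[Sections 2 and 3]{BLO2}}]\label{r:bullet}
The sets $\Rep_\F(P,Q)=\Inn(Q)\backslash\Hom_\F(P,Q)$ are finite. There is an inclusion-preserving operation $P\mapsto P^\bullet$ on subgroups of $S$, with $P\leq P^\bullet=(P^\bullet)^\bullet$, which has the following properties.
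\begin{enumerate}[(a)]
\item The subgroups $P^\bullet$ form finitely many $S$-conjugacy classes. They include every $\F$-centric $Q$ with $O_p(\Out_\F(Q))=1$.
\item Every morphism $P\to Q$ in $\F$ extends to a unique morphism $P^\bullet\to Q^\bullet$ in $\F$.
\end{enumerate}
\end{recollection}

By (a), an increasing chain of subgroups $A^\bullet$ stabilizes. Hence $A^\bullet=Q^\bullet$ for all sufficiently large finite subgroups $A$ of a given $Q\leq S$.

Let $\Or$ be a skeleton of the category with objects the subgroups $P^\bullet$ and morphism sets $\Rep_\F(P,Q)$. Let $\Or^c$ be its full subcategory of $\F$-centric subgroups. Both categories are finite, and a morphism of $\Or$ with source in $\Or^c$ has its target in $\Or^c$.

For a finite $p$-group $P$, let $\Rep(P,\F)$ be the quotient of $\Hom(P,S)$ in which $\rho$ is identified with $\chi\rho$ for all $\chi\in\Hom_\F(\rho(P),S)$. It is a finite set.

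\begin{recollection}\label{r:BF}
The system $\F$ has a unique centric linking system \cite{Che,LL}, and hence a $p$-complete classifying space $B\F$ with a map $\Theta\colon BS\to B\F$.
\begin{enumerate}[(a)]
\item There is a functor $\widetilde B$ from $\Or^c$ to spaces, lifting $P\mapsto BP$, with $B\F\simeq(\hocolim_{\Or^c}\widetilde B)^\wedge$ \cite[Section 4]{BLO2}. In particular $H^*(B\F)$ is of finite type.
\item For every finite $p$-group $P$, the map $\Theta$ induces a bijection $\Rep(P,\F)\cong[BP,B\F]$ \cite[Theorem 6.3]{BLO2}.
\item A compact Lie group $G$ has a maximal discrete $p$-toral subgroup $S$, and every discrete $p$-toral subgroup is conjugate into $S$. The system $\F_S(G)$ is saturated, and $B\F_S(G)\simeq BG^\wedge$ \cite[Section 9]{BLO2}. Classifying spaces of $p$-compact groups are also of the form $B\F$ \cite[Section 10]{BLO2}.
\end{enumerate}
\end{recollection}

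\begin{recollection}\label{r:Lambda}
Let $\Phi$ be a contravariant functor from $\Or^c$ to $\Z_{(p)}$-modules which vanishes except at one object $Q$, and put $\Gamma=\Out_\F(Q)$. Then $\lim^i\Phi\cong\Lambda^i(\Gamma;\Phi(Q))$ \cite[Section 5]{BLO2}, where $\Lambda^*(\Gamma;-)$ is the cohomological functor of \cite{JMO}. By \cite[Theorem 1.2]{Gr},
\[
\Lambda^i(\Gamma;M)\cong H^{i-1}\Hom_\Gamma\bigl(\widetilde C_*(\Sp(\Gamma);\Z_{(p)}),M\bigr),
\]
where $\widetilde C_*$ denotes augmented simplicial chains. In particular
\begin{equation}\label{e:free}
\Lambda^i(\Gamma;\Fp\Gamma)\cong\widetilde H^{i-1}(\Sp(\Gamma)).
\end{equation}
\end{recollection}

\begin{defi}
Let $d(\F)$ be the largest $i$ such that $\widetilde H^{i-1}(\Sp(\Out_\F(Q)))\neq0$ for some $\F$-centric $Q\leq S$.
\end{defi}

The poset $\Sp(\Gamma)$ is contractible if $O_p(\Gamma)\neq1$ \cite{Qu}. So only objects of $\Or^c$ contribute, and $d(\F)$ is finite. For $Q=S$ the poset is empty and $\widetilde H^{-1}\neq0$, so $d(\F)\geq0$.

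\begin{prop}\label{p:vanishing}
For every contravariant functor $\Phi$ from $\Or^c$ to $\Z_{(p)}$-modules, $\lim^i\Phi=0$ for $i>d(\F)$.
\end{prop}

\begin{proof}
The functor $\Phi$ has a finite filtration whose quotients are each supported at one object. So it is enough to treat $\Lambda^i(\Gamma;-)$ for $\Gamma=\Out_\F(Q)$. By Recollection~\ref{r:Lambda}, these functors commute with direct sums and vanish for large $i$. Let $i$ be the largest index, if there is one, for which $\Lambda^i(\Gamma;-)\neq0$. This functor is right exact, so it is nonzero on the free module $\Z_{(p)}\Gamma$. Its value there is a finitely generated $\Z_{(p)}$-module, whose reduction mod $p$ is $\Lambda^i(\Gamma;\Fp\Gamma)$. By Nakayama's lemma and \eqref{e:free}, $i\leq d(\F)$.
\end{proof}

Let $\Gamma$ be a finite group with Sylow $p$-subgroup $U\neq1$. Recall that a proper subgroup $M\geq U$ is \emph{strongly $p$-embedded} if it contains $N_\Gamma(V)$ for all $1\neq V\leq U$. In that case $\Sp(\Gamma)$ is disconnected, and $M\cap xMx^{-1}$ has order prime to $p$ for $x\notin M$ \cite[Section 5]{Qu}. The next lemma is the usual inductive step in Alperin's fusion theorem.

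\begin{lemma}\label{l:Alperin}
Let $\F_1\subsetneq\F$ be a fusion subsystem over $S$, not necessarily saturated, which contains $\Aut_\F(S)$. Then there is a fully normalized $\F$-centric subgroup $Q=Q^\bullet$ such that all $\F$-conjugates of $Q$ are $\F_1$-conjugate, and $\Out_{\F_1}(Q)$ is strongly $p$-embedded in $\Out_\F(Q)$.
\end{lemma}

\begin{proof}
Choose $Q=Q^\bullet$ of maximal order such that some morphism defined on an $\F$-conjugate of $Q$ is not in $\F_1$. We may take $Q$ fully normalized, and $Q\neq S$ by hypothesis. By Recollection~\ref{r:bullet}(b), every morphism whose source has larger order than $Q$ lies in $\F_1$.

If $Q'$ is $\F$-conjugate to $Q$, saturation gives a morphism $N_S(Q')\to S$ which sends $Q'$ onto $Q$. It lies in $\F_1$. So all conjugates of $Q$ are $\F_1$-conjugate, and consequently $\Aut_{\F_1}(Q)\neq\Aut_\F(Q)$. Every element of $\Aut_\F(Q)$ extends to $QC_S(Q)$, so $C_S(Q)\leq Q$ and $Q$ is centric. Thus the Sylow subgroup $\Out_S(Q)\cong N_S(Q)/Q$ is nontrivial. An automorphism which normalizes a nontrivial subgroup of $\Out_S(Q)$ extends to its preimage in $N_S(Q)$, and therefore lies in $\F_1$.
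\end{proof}

We say that $S$ is \emph{normal} in $\F$ if every morphism is the restriction of an element of $\Aut_\F(S)$.

\begin{coro}\label{c:d=0}
We have $d(\F)=0$ if and only if $S$ is normal in $\F$.
\end{coro}

\begin{proof}
If $S$ is normal and $Q\neq S$ is centric, then $\Out_S(Q)$ is a nontrivial normal $p$-subgroup of $\Out_\F(Q)$. Hence $d(\F)=0$. If $S$ is not normal, apply Lemma~\ref{l:Alperin} to the subsystem generated by $\Aut_\F(S)$. It gives a centric $Q$ with $\widetilde H^0(\Sp(\Out_\F(Q)))\neq0$.
\end{proof}

\section{The cellular length of a space}\label{s:length}

Recall that $X\to X^\wedge$ is Bousfield's localization at mod $p$ homology \cite{Bo}. It agrees with the $p$-completion of \cite{BK} on $p$-good spaces, in particular on simply connected ones.

\begin{defi}\label{d:length}
A \emph{block} is a wedge of spaces $S^j$ and $\Sigma^jBP$, with $j\geq0$ and $P$ discrete $p$-toral, which has finitely many summands for each $j$. For a pointed space $X$, we write $\ell(X)\leq n$ if there are pointed spaces $Y_0,\dots,Y_n$ such that
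\begin{enumerate}[(a)]
\item $Y_0$ is a block;
\item for $i\geq 1$, the space $Y_i$ is the homotopy cofiber of a map $A_i\to Y_{i-1}^\wedge$, where $A_i$ is a block;
\item $X^\wedge$ is a pointed homotopy retract of $Y_n^\wedge$.
\end{enumerate}
The \emph{cellular length} $\ell(X)$ is the least such $n$, or $\infty$ if there is none.
\end{defi}

The length is invariant under mod $p$ equivalences, and $\ell(\Sigma X)\leq\ell(X)$. For length zero we use the classical splitting of a suspension by telescopes (see \cite{CS,HK}).

\begin{lemma}\label{l:average}
Let $f\colon Y\to X$ be a map of pointed connected spaces. Suppose that a finite group $W$ of order prime to $p$ acts on $H_*(Y)$, that each of its elements is induced by a pointed self-map of $Y$, and that $f$ induces an isomorphism $H_*(Y)_W\cong H_*(X)$. Then $(\Sigma f)^\wedge$ has a homotopy section.
\end{lemma}

\begin{proof}
Add the suspensions of the given self-maps, and multiply by an integer inverse to $|W|$ mod $p$. This gives a self-map $\varepsilon$ of $\Sigma Y$ which induces the projection onto the $W$-invariants in reduced homology. The pinch map then gives a mod $p$ equivalence $\Sigma Y\to\Tel(\varepsilon)\vee\Tel(1-\varepsilon)$. The resulting composite $\Tel(\varepsilon)^\wedge\to(\Sigma Y)^\wedge\to(\Sigma X)^\wedge$ is an equivalence.
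\end{proof}

\begin{prop}\label{p:upper}
We have $\ell(\Sigma B\F)\leq d(\F)$. If $d(\F)=0$, then $(\Sigma\Theta)^\wedge$ has a homotopy section.
\end{prop}

\begin{proof}
Put $d=d(\F)$. Suppose first that $d=0$. By Proposition~\ref{p:vanishing} and Corollary~\ref{c:d=0}, the spectral sequence of the decomposition of $B\F$ collapses and gives $H^*(B\F)\cong H^*(BS)^{\Out_\F(S)}$. So Lemma~\ref{l:average} applies.

Assume now that $d\geq1$. Let $E(P)$ be the nerve of the category of objects of $\Or^c$ under $P$, and $E^{(i)}(P)$ its $i$-skeleton. Put
\[
B=E\times_{\Or^c}\widetilde B=\hocolim_{\Or^c}\widetilde B,\qquad B^{(i)}=E^{(i)}\times_{\Or^c}\widetilde B,
\]
and choose a base point in $B^{(0)}$. The space $\Sigma B^{(0)}$ is a block. For $i\geq1$ there is a cofiber sequence
\[
B^{(i)}/B^{(i-1)}\longrightarrow\Sigma B^{(i-1)}\longrightarrow\Sigma B^{(i)},
\]
whose first term is a finite wedge of spaces $\Sigma^i(BP_+)\simeq\Sigma^iBP\vee S^i$. Hence $\ell(\Sigma B^{(d)})\leq d$. It remains to find a section of the map $Z_d\to Z$, where $Z_d=(\Sigma B^{(d)})^\wedge$ and $Z=(\Sigma B)^\wedge$. Both spaces are simply connected.

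Consider the contravariant diagrams of pointed spaces $W_d=\Sigma(E^{(d)}_+)$ and $W=\Sigma(E_+)$ on $\Or^c$. Objectwise, $W$ is obtained from $W_d$ by attaching cells of dimension at least $d+2$. So the homotopy fiber of $W_d\to W$ is $d$-connected. Apply fiberwise $p$-localization, and write the result as $W_d\to W'_d\to W$. The first map is an objectwise mod $p$ equivalence. The fiber $\Phi$ of the second is objectwise $d$-connected, and its homotopy groups are $\Z_{(p)}$-modules.

By Proposition~\ref{p:vanishing}, the space $\holim K(\pi_t\Phi,t)$ is $(t-d-1)$-connected. Induction on the Postnikov tower of $\Phi$ shows that $\holim\Phi$ is connected. There is no $\lim^1$ term, because these connectivities tend to infinity. Therefore
\begin{equation}\label{e:onto}
\pi_1\holim W'_d\longrightarrow\pi_1\holim W\quad\text{is surjective.}
\end{equation}

The maps $E(P)\times\widetilde B(P)\to B\to\Omega Z$ define a map of diagrams $W\to\map(\widetilde B,Z)$. In the same way we get a compatible map $W_d\to\map(\widetilde B,Z_d)$. The targets are objectwise local, so the latter extends over $W'_d$, and the extension is still compatible with the former. Passing to homotopy limits gives a commutative square
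\[
\begin{array}{ccc}
\pi_1\holim W'_d&\longrightarrow&[B,\Omega Z_d]\\
\downarrow&&\downarrow\\
\pi_1\holim W&\longrightarrow&[B,\Omega Z].
\end{array}
\]
The natural map $E\to\Omega W$ defines an element of $\pi_1\holim W$ whose image is the canonical map $B\to\Omega Z$. By \eqref{e:onto}, that map lifts to $\Omega Z_d$. The loop spaces are connected $H$-spaces, so free and pointed homotopy classes agree. The adjoint of the lift is the required section.
\end{proof}

\section{Mapping spaces and ghosts}\label{s:ghosts}

In this section we attach to a space a diagram of cochain complexes, and we use it to bound the length from below.

Let $\G$ be the $\infty$-category of the spaces $BP$, for $P$ a finite $p$-group, and all unpointed maps. Its homotopy category has morphism sets $\Rep(P,Q)$. Let $\D$ be the stable $\infty$-category of covariant functors from $\G$ to cochain complexes over $\Fp$. The diagrams with cohomology only in degree zero form the abelian category $\A$ of covariant functors from the homotopy category of $\G$ to $\Fp$-vector spaces. The functors $\Fp\Rep(P,-)$ are projective generators of $\A$.

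For a discrete $p$-toral group $Q$ and $M\in\D$, define
\[
I_Q=C^*(\map(-,BQ))\in\D,\qquad M(Q)=C_*(\map(-,BQ))\otimes_\G M,
\]
where the tensor product is the homotopy coend. For finite $Q$ this agrees with the value of $M$ at $BQ$. In general, if $Q$ is the union of finite subgroups $Q_1\leq Q_2\leq\cdots$, then $M(Q)\simeq\hocolim M(Q_n)$. By adjunction there is an equivalence, natural in $M$ and in the space $BQ$,
\begin{equation}\label{e:adj}
\mathrm{RHom}_\D(M,I_Q)\simeq M(Q)^\vee.
\end{equation}

A space is \emph{$p$-finite} if it has finitely many components and finitely many nontrivial homotopy groups, all of them finite $p$-groups. The \emph{$p$-profinite completion} of a space $Y$ is the pro-space $\{K\}$ indexed by all maps $Y\to K$ to $p$-finite spaces. The cohomology of a pro-space is the colimit of the cohomology of its terms.

\begin{recollection}[\cite{La,Mo}]\label{r:Morel}
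The $p$-profinite completion of $Y$ has cohomology $H^*(Y)$. If $H^*(Y)$ is of finite type, this completion is represented by a tower whose homotopy limit is the Bousfield--Kan $p$-completion of $Y$. Lannes' functor $T$ on unstable modules is exact and commutes with suspension. For every pro-object $K$ in $p$-finite spaces, evaluation induces an isomorphism $TH^*(K)\cong H^*(\map(B\Z/p,K))$.
\end{recollection}

\begin{defi}
For a space $Y$, define $\T Y\in\D$ by
\[
\T Y(P)=\hocolim_{Y\to K}C^*(\map(BP,K)),
\]
where $K$ runs over the $p$-profinite completion of $Y$. If $Y$ is pointed, let $\rT Y$ be the fiber of $\T Y\to\T(\ast)=I_1$, so that $\T Y\simeq\rT Y\oplus I_1$.
\end{defi}

There is a natural map $\T Y\to C^*(\map(-,Y))$. Part (a) below is known (see \cite[Section 3.4]{Lu}), and we recall how it follows from Recollection~\ref{r:Morel}.

\begin{prop}\label{p:T}
The functor $\T$ has the following properties.
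\begin{enumerate}[(a)]
\item It inverts mod $p$ equivalences and sends homotopy pushouts to homotopy pullbacks. In particular $\rT$ sends cofiber sequences to fiber sequences.
\item There is a natural isomorphism $H^0(\T B\F)(P)\cong\Fp^{\Rep(P,\F)}$.
\item If $Q$ is discrete $p$-toral, then $\T BQ\simeq I_Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The first assertion holds because $p$-finite spaces are local for mod $p$ homology. Call a square of pro-spaces \emph{exact} if its cochains form a homotopy pullback. The completion of a homotopy pushout is exact. We claim that homotopy fixed points under a finite $p$-group $P$ preserve exact squares of pro-objects in $p$-finite $P$-spaces. The case of the trivial action then gives (a).

Let $C=\Z/p$. Given an exact square, apply $T$ to its Mayer--Vietoris sequence, and compare with the Mayer--Vietoris sequence of the homotopy pushout of the mapping spaces from $BC$. Recollection~\ref{r:Morel} and the five lemma show that $\map(BC,-)$ preserves exact squares. The Borel construction $K\mapsto K_{hC}$ preserves them too, by the Serre spectral sequence. The part of $\map(BC,K_{hC})$ over the identity component of $\map(BC,BC)$ is naturally equivalent to $BC\times K^{hC}$. This proves the claim for $C$. The general case follows by induction, from $K^{hP}\simeq(K^{hC})^{h(P/C)}$ for a central subgroup $C$ of order $p$.

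(b) Let $\{K_s\}$ be a tower representing the completion of $B\F$. The spaces $\map(BP,K_s)$ are $p$-finite, and their homotopy limit is $\map(BP,B\F)$. Since $\lim^1$ vanishes on towers of finite groups, $\lim_s\pi_0\map(BP,K_s)$ is the finite set $[BP,B\F]=\Rep(P,\F)$. The group $H^0(\T B\F)(P)$ consists of the locally constant functions on this limit.

(c) Take the corresponding tower for $BQ$. The homotopy limit of $\{\map(BP,K_s)\}$ is $\map(BP,BQ^\wedge)$. By Recollection~\ref{r:toral}, this space is mod $p$ equivalent to $\map(BP,BQ)$. It has finitely many components, each with finite $\pi_1$, with $\pi_2\cong\Z_p^r$ for some $r$, and with no higher homotopy. Such groups have a unique pro-$p$ topology. Hence the map from the $p$-profinite completion of this space to the tower is an isomorphism on components and on profinite homotopy groups. It is therefore an isomorphism in cohomology.
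\end{proof}

\begin{defi}
A map $M'\to M$ in $\D$ is a \emph{ghost} if $H^*M'(P)\to H^*M(P)$ is zero for every finite $p$-group $P$.
\end{defi}

\begin{prop}\label{p:ghost}
Suppose that $\ell(\Sigma^kX)\leq n$ for some $k\geq0$. If $M'\to M$ is a composite of $n+1$ ghosts, then its composite with any map $M\to\T X$ is zero.
\end{prop}

\begin{proof}
Let $\mathcal J_n$ be the class of objects $J\in\D$ such that any composite of $n+1$ ghosts, followed by any map to $J$, is zero. This class is closed under shifts, products and retracts. A ghost induces zero on $H^*M'(Q)=\colim H^*M'(Q_i)$ for every discrete $p$-toral $Q$. So $I_Q\in\mathcal J_0$ by \eqref{e:adj}.

Let $A$ be a block. For every $j$, it is the wedge of finitely many of its summands and a $j$-fold suspension. The value of $\rT$ on a $j$-fold suspension has no cohomology below degree $j$. Hence $\rT A$ is the product of the values of $\rT$ on the summands, and $\rT A\in\mathcal J_0$ by Proposition~\ref{p:T}.

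Now take $Y_0,\dots,Y_n$ as in Definition~\ref{d:length}. There are fiber sequences
\[
\Sigma^{-1}\rT A_i\longrightarrow\rT Y_i\longrightarrow\rT Y_{i-1}.
\]
Assume that $\rT Y_{i-1}\in\mathcal J_{i-1}$. Then a composite of $i$ ghosts followed by a map to $\rT Y_i$ factors through $\Sigma^{-1}\rT A_i$, and precomposition with one more ghost makes it zero. So $\rT Y_i\in\mathcal J_i$. By induction, the retract $\rT(\Sigma^kX)\simeq\Sigma^{-k}\rT X$ of $\rT Y_n$ lies in $\mathcal J_n$. So does $\T X\simeq\rT X\oplus I_1$.
\end{proof}

\section{The cellular length of the classifying space of a fusion system}\label{s:main}

\begin{theorem}\label{t:main}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$. Then $\ell(\Sigma^kB\F)=d(\F)$ for every $k\geq1$.
\end{theorem}

Before the proof we record the case of length zero.

\begin{coro}\label{c:retract}
The following are equivalent.
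\begin{enumerate}[(a)]
\item For some $k\geq 0$, the space $(\Sigma^kB\F)^\wedge$ is a retract of $A^\wedge$ for some block $A$.
\item The map $(\Sigma BS)^\wedge\to(\Sigma B\F)^\wedge$ has a homotopy section.
\item $S$ is normal in $\F$.
\end{enumerate}
\end{coro}

\begin{proof}
If (a) holds, then $\ell(\Sigma^{k+1}B\F)=0$, so $d(\F)=0$ by Theorem~\ref{t:main}. By Corollary~\ref{c:d=0} this is equivalent to (c), and by Proposition~\ref{p:upper} it implies (b). Clearly (b) implies (a).
\end{proof}

To prove the theorem we need a nonzero composite of $d(\F)$ ghosts into $\T B\F$. Let $R\in\A$ be the functor $P\mapsto\Fp^{\Rep(P,\F)}$. The diagram $\T B\F$ has no negative cohomology, so Proposition~\ref{p:T}(b) gives a map $R\to\T B\F$.

For $N\in\A$ and $Q\leq S$, the complex $N(Q)$ is the vector space $\colim N(Q_n)$. Thus $Q\mapsto N(Q)^\vee$ is a contravariant functor $N^\vee$ on $\Or$, and it depends exactly on $N$.

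\begin{lemma}\label{l:detect}
Let $N\in\A$ and $d\geq1$. If the restriction $\lim^d_\Or N^\vee\to\lim^d_{\Or^c}N^\vee$ is nonzero, then $\ell(\Sigma^kB\F)\geq d$ for all $k\geq0$.
\end{lemma}

\begin{proof}
We first show that there is an isomorphism of $\delta$-functors
\begin{equation}\label{e:Ext}
\Ext^*_\A(N,R)\cong{\lim}^*_\Or N^\vee .
\end{equation}
There is a natural map $\Hom_\A(N,R)\to\lim_\Or N^\vee$, given by evaluation on the inclusions of finite subgroups in $S$. Both sides of \eqref{e:Ext} send direct sums to products. So it suffices to check, for $N=\Fp\Rep(P,-)$, that this map is bijective and that the higher limits vanish.

For this $N$, the right side is the cohomology of the category of pairs $(Q,[\varphi])$ with $Q\in\Or$ and $[\varphi]\in\Rep(P,Q)$. That category is the disjoint union of subcategories indexed by the classes $[\rho]\in\Rep(P,\F)$. By Recollection~\ref{r:bullet}(b), the pair $(\rho(P)^\bullet,[\rho])$ represents an initial object of the subcategory indexed by $[\rho]$. So the cohomology is $\Fp^{\Rep(P,\F)}=\Hom_\A(N,R)$, concentrated in degree zero. This proves \eqref{e:Ext}.

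Next, the decomposition of $B\F$ gives a map
\[
\T B\F\longrightarrow C^*(\map(-,B\F))\longrightarrow\holim_{Q\in\Or^c}I_Q .
\]
By \eqref{e:adj}, homotopy classes of maps from $\Sigma^{-i}N$ to the last term form the group $\lim^i_{\Or^c}N^\vee$. We obtain a morphism of $\delta$-functors
\[
\Ext^i_\A(N,R)\longrightarrow[\Sigma^{-i}N,R]_\D\longrightarrow[\Sigma^{-i}N,\T B\F]_\D\longrightarrow{\lim}^i_{\Or^c}N^\vee .
\]
In degree zero it is \eqref{e:Ext} followed by restriction. Since $\Ext^*_\A(-,R)$ is universal, the same holds in every degree.

By hypothesis, some class in $\Ext^d_\A(N,R)$ therefore has a nonzero composite $\Sigma^{-d}N\to R\to\T B\F$. Write this class as a Yoneda product of $d$ short exact sequences. The corresponding $d$ maps in $\D$ are ghosts, because the source and target of each have their cohomology in different degrees. By Proposition~\ref{p:ghost}, $\ell(\Sigma^kB\F)\leq d-1$ is impossible.
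\end{proof}

We would like to apply the lemma to a functor supported at a single centric subgroup $Q$. No such object of $\A$ exists, since a functor which is nonzero on $Q$ is nonzero on every group that retracts onto $Q$. However, a centric subgroup is never a retract of a larger subgroup of $S$, and this is enough.

\begin{prop}\label{p:coefficients}
Let $Q$ be an object of $\Or^c$ and $\Gamma=\Out_\F(Q)$. There is $N\in\A$ with the following properties.
\begin{enumerate}[(a)]
\item $N(f)=0$ for every non-invertible morphism $f$ of $\Or$ whose source or target is $Q$.
\item The $\Fp\Gamma$-module $N(Q)$ has $\Fp\Gamma$ as a direct summand.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e$ be the largest of the numbers $|P/P_0|$ for $P\in\Or$. Then $x^e\in P_0$ for all $P\in\Or$ and $x\in P$. Write $Q_0[m]$ for the $m$-torsion subgroup of $Q_0$. Choose a finite subgroup $A\leq Q$ with
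\[
A^\bullet=Q,\qquad AQ_0=Q,\qquad Q_0[pe]\leq A.
\]
If $Q$ is finite, then $A=Q$.

Call a homomorphism $\psi\colon A\to P$ \emph{split} if there is a homomorphism $\varphi\colon P\to Q$ such that $\varphi\psi$ is the inclusion of $A$. This depends only on the class of $\psi$ in $\Rep(A,P)$. If a composite $f\psi$ is split, then so is $\psi$. Hence the classes which are not split span a subfunctor of $\Fp\Rep(A,-)$. Let $N\in\A$ be the quotient.

For finite $P$, the split classes form a basis of $N(P)$. The same is true for a discrete $p$-toral group $P=\bigcup P_n$. Indeed, suppose that $\psi\colon A\to P_n$ is split for all large $n$. The classes in $\Rep(P_n,Q)$ of the corresponding maps $\varphi$ form a tower of nonempty finite sets. Choose a compatible sequence of classes, and conjugate their representatives successively so that each extends the previous one. This gives $\varphi\colon P\to Q$ with $\varphi\psi$ conjugate to the inclusion, so $\psi\colon A\to P$ is split.

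We need two facts. Let $P\in\Or$, and let $\psi\colon A\to P$ and $\varphi\colon P\to Q$ satisfy $\varphi\psi=\incl$.

\emph{(i) The map $\varphi$ is surjective.} Each element of $Q_0[p]$ is the $e$-th power of an element of $A$. So $\psi(Q_0[p])\leq P_0$, and the divisible group $\varphi(P_0)$ contains $Q_0[p]$. Therefore $\varphi(P_0)=Q_0$, and $\varphi(P)\geq AQ_0=Q$.

\emph{(ii) If $P=Q$, then $\varphi$ is an automorphism.} The injection $\psi$ sends $Q_0[p]$ into $Q_0$, and hence onto $Q_0[p]$. So $\varphi$ is injective on $Q_0[p]$, and therefore on $Q_0$. By (i), it induces a surjection, hence a bijection, of the finite group $Q/Q_0$.

We now prove (a). If $f\colon P\to Q$ is not invertible, then $P$ has smaller order than $Q$ and cannot map onto $Q$. By (i), $N(P)=0$. Suppose instead that $f\colon Q\to P$ is not invertible, and that $f\psi$ is split by $\varphi\colon P\to Q$ for some $\psi\colon A\to Q$. By (ii), $\varphi f$ is an automorphism. So $\ker(\varphi)$ is a nontrivial normal complement to $f(Q)$ in $P$, and it meets $Z(P)$ nontrivially. But $Z(P)\leq f(Q)$, because $Q$ is $\F$-centric. This contradiction shows that $N(f)=0$.

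For (b), note that $\Gamma$ permutes the basis of $N(Q)$, and that the class of the inclusion $A\to Q$ belongs to this basis. An element of $\Aut_\F(Q)$ which fixes this class agrees on $A$ with an inner automorphism. Since $A^\bullet=Q$, it is inner by Recollection~\ref{r:bullet}(b). So the orbit of the inclusion is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $d=d(\F)$. By Proposition~\ref{p:upper}, $\ell(\Sigma^kB\F)\leq\ell(\Sigma B\F)\leq d$. For the other inequality we may assume $d\geq1$. Choose $Q\in\Or^c$ such that $\Gamma=\Out_\F(Q)$ satisfies $\widetilde H^{d-1}(\Sp(\Gamma))\neq0$, and let $N$ be given by Proposition~\ref{p:coefficients}.

By that proposition, the functor $N^\vee$ on $\Or$ has a direct summand $\Phi$ which vanishes away from $Q$ and has $\Phi(Q)\cong\Fp\Gamma$. The standard complex for the higher limits of $\Phi$ has in degree $i$ the product of the groups $\Phi(P)$ over all chains of $i$ composable morphisms starting at an object $P$. Only chains starting at $Q$ contribute, and they lie in $\Or^c$. Hence restriction is an isomorphism
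\[
{\lim}^d_\Or\Phi\;\cong\;{\lim}^d_{\Or^c}\Phi\;\cong\;\Lambda^d(\Gamma;\Fp\Gamma)\;\cong\;\widetilde H^{d-1}(\Sp(\Gamma))\neq0 .
\]
Lemma~\ref{l:detect} gives $\ell(\Sigma^kB\F)\geq d$.
\end{proof}

\begin{remark}
For $k=0$ we have proved only the inequality $\ell(B\F)\geq d(\F)$. The finite type condition on blocks is used in Proposition~\ref{p:ghost}, and we make no claim about wedges of arbitrary size.
\end{remark}

\begin{example}
Let $G=PSL_n(p^a)$ with $n\geq2$. By the Borel--Tits theorem, the centric subgroups $Q$ with $O_p(\Out_G(Q))=1$ are the unipotent radicals of the proper parabolic subgroups, and $\Out_G(Q)$ is a Levi complement. Its poset of nontrivial $p$-subgroups is homotopy equivalent to its building \cite{Qu}. For semisimple rank $r$, this is a nontrivial wedge of spheres of dimension $r-1$. The largest value of $r$ is $n-2$. Hence $\ell(\Sigma^kBG)=n-2$ for all $k\geq1$.
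\end{example}

\begin{example}
Let $\F$ be one of the exotic systems of \cite[Theorem 5.10]{DRV}, whose cellularizations are studied in \cite{CCG}. Here $p=3$. The proper centric radical subgroups have outer automorphism group $SL_2(3)$ or $GL_2(3)$ in $\F$, and the corresponding posets consist of four points. So $\ell(\Sigma^kB\F)=1$ for all $k\geq1$.
\end{example}

\begin{example}
Let $G=U(n)$ and write $n=pu+r$ with $u\geq 1$ and $0\leq r<p$. Let $E\leq U(p)$ be generated by the scalars $\Z/p^\infty$ and an irreducible extraspecial subgroup of order $p^3$. The subgroup $Q=E^u\times(\Z/p^\infty)^r$ is centric, and $\Out_G(Q)\cong(SL_2(p)\wr\Sigma_u)\times\Sigma_r$. This group has $p$-rank $u$, so its poset of nontrivial elementary abelian $p$-subgroups has dimension $u-1$. That poset is homotopy equivalent to $\Sp(\Out_G(Q))$ \cite{Qu}. The subposet coming from $SL_2(p)^u$ is homotopy equivalent to a join of $u$ sets of $p+1$ points, so it carries a nonzero cycle of top dimension. Hence $\ell(\Sigma^kBU(n))\geq\lfloor n/p\rfloor$ for all $k$.
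\end{example}

\section{Desuspension of the classical stable splittings}\label{s:splittings}

In this section only the degree zero part of $\T$ is needed. By Proposition~\ref{p:T}, a pointed map $(\Sigma^kB\F)^\wedge\to(\Sigma^kB\F')^\wedge$ induces a map $\T B\F'\to\T B\F$, taken to be the identity on the summand $I_1$. Passing to $H^0$ and dualizing gives a natural transformation of functors on finite $p$-groups,
\begin{equation}\label{e:linear}
\Fp\Rep(-,\F)\longrightarrow\Fp\Rep(-,\F').
\end{equation}
This construction respects composition. For the suspension of a map $B\F\to B\F'$, it gives the linearization of the induced map on homotopy classes.

\begin{theorem}\label{t:relative}
Let $\F_0\subseteq\F$ be saturated fusion systems over $S$, and let $\iota\colon B\F_0\to B\F$ be a map compatible up to homotopy with the maps from $BS$. If $(\Sigma^k\iota)^\wedge$ has a homotopy section for some $k$, then $\F$ is generated by $\F_0$ and $\Aut_\F(S)$.
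\end{theorem}

\begin{proof}
We may assume $k\geq1$ and that the section is pointed. By \eqref{e:linear}, the projection $\Fp\Rep(-,\F_0)\to\Fp\Rep(-,\F)$ has a natural section $s$.

Let $\F_1$ be the subsystem generated by $\F_0$ and $\Aut_\F(S)$, and suppose that $\F_1\neq\F$. Take $Q$ as in Lemma~\ref{l:Alperin}, and put $M=\Out_{\F_1}(Q)$. Choose $g\in N_S(Q)\setminus Q$, and $\gamma\in\Aut_\F(Q)$ whose class is not in $M$. The class of $c_g$ is a nontrivial $p$-element of $M$.

Fix a finite subgroup $C\leq Q$ with $C^\bullet=Q$. Choose a finite subgroup $A\leq Q$ so large that
\begin{enumerate}[(i)]
\item both $A$ and $\gamma(A)$ contain $C$ and $gCg^{-1}$;
\item for each $\delta\in\Hom_\F(Q,S)$, every morphism of $\F_0$ defined on $\delta(A)$ extends in $\F_0$ to $\delta(Q)$.
\end{enumerate}
Condition (ii) can be met by Recollection~\ref{r:bullet} for $\F_0$, since $\Rep_\F(Q,S)$ is finite.

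Because $s$ is a section, some class with nonzero coefficient in $s[\incl_A]$ projects to $[\incl_A]$. As $A^\bullet=Q$, this class is $[\delta|_A]$ for some $\delta\in\Hom_\F(Q,S)$.

Let $\eta\in\{\mathrm{id},\gamma\}$, and let $P\leq S$ be a finite subgroup containing $\eta(A)$ and $g$. The inclusion of $A$ and $\eta|_A$ have the same class in $\Rep(A,\F)$. By naturality, $s[\incl_A]$ is the pullback of $s[\incl_P]$ along $\eta|_A\colon A\to P$. So there are a homomorphism $\varphi\colon P\to S$ and, by (ii), a morphism $\chi\in\Hom_{\F_0}(\delta(Q),S)$ such that $\varphi\eta=\chi\delta$ on $A$.

Put $\psi=\chi\delta\eta^{-1}\in\Hom_\F(Q,S)$. It agrees with $\varphi$ on $\eta(A)$. By (i), the morphisms $\psi c_g$ and $c_{\varphi(g)}\psi$ of $\F$ agree on $C$, and hence on $Q$. Thus $\psi c_g\psi^{-1}\in\Aut_S(\psi(Q))$. Compose $\delta$ with an $\F_1$-isomorphism $\delta(Q)\to Q$, chosen independently of $\eta$, to get $\delta'\in\Aut_\F(Q)$. Then
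\[
[\delta'\eta^{-1}]\,[c_g]\,[\delta'\eta^{-1}]^{-1}\in M .
\]
Since $M$ is strongly $p$-embedded, $[\delta'\eta^{-1}]\in M$. This holds for both choices of $\eta$, so $[\gamma]\in M$, a contradiction.
\end{proof}

\begin{coro}\label{c:Lie}
Let $G$ be a compact Lie group, $S$ a maximal discrete $p$-toral subgroup, and $H$ a closed subgroup containing $N_G(S)$. Then $(\Sigma^kBH)^\wedge\to(\Sigma^kBG)^\wedge$ has a homotopy section for some $k$ if and only if $BH\to BG$ is a mod $p$ equivalence. If $G$ is connected and $H$ is the normalizer of a maximal torus, this happens if and only if $p$ does not divide the order of the Weyl group.
\end{coro}

\begin{proof}
If there is a section, then $\F_S(H)=\F_S(G)$ by Theorem~\ref{t:relative}. The inclusion of $H$ then induces an isomorphism of centric linking systems, and hence an equivalence $BH^\wedge\simeq BG^\wedge$ \cite[Section 9]{BLO2}. The converse is clear.

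Now let $G$ be connected. The closure of $S_0$ is a maximal torus, and its normalizer $H$ contains $N_G(S)$. If $p$ does not divide the order of the Weyl group, then $S=S_0$ is abelian, so it is normal in $\F_S(G)$ and $\F_S(H)=\F_S(G)$. Otherwise there is an element of $S\setminus S_0$. It is conjugate into $S_0$ in $G$ but not in $H$, so $\F_S(H)\neq\F_S(G)$.
\end{proof}

Stably, $BU(m)$ is a retract of $BU(n)$ and $BO(m)$ is a retract of $BO(n)$ for all $m<n$ \cite{Sn,MP}. For $m=1$ the determinant gives a retraction of spaces. We finish by settling the other cases.

\begin{theorem}\label{t:unitary}
Let $2\leq m<n$ and $k\geq1$. The map $(\Sigma^kBU(m))^\wedge\to(\Sigma^kBU(n))^\wedge$ has a homotopy retraction if and only if $n<p$. For $p=2$, the map $(\Sigma^kBO(m))^\wedge\to(\Sigma^kBO(n))^\wedge$ has no homotopy retraction.
\end{theorem}

\begin{proof}
Suppose that $n\geq p$ and that there is a retraction. By \eqref{e:linear}, it gives a natural transformation $r\colon\Fp\Rep(-,U(n))\to\Fp\Rep(-,U(m))$ such that $r[V\oplus\mathbb C^{n-m}]=[V]$ for every representation $V$ of dimension $m$.

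Let $D\cong(\Z/p)^n$ be the group of diagonal matrices of order dividing $p$. Let $\mathcal V$ be the set of classes of representations of $D$ with nonzero coefficient in $r[\incl_D]$. By naturality, $\mathcal V$ is invariant under the symmetric group $\Sigma_n$. For each Sylow $p$-subgroup $U\leq\Sigma_n$, the element $r[\incl_D]$ is the restriction of $r[\incl_{D\rtimes U}]$. So every member of $\mathcal V$ extends to $D\rtimes U$, and is fixed by $U$. It is therefore fixed by the subgroup generated by all the Sylow $p$-subgroups. This is $\Sigma_n$ if $p=2$, and the alternating group if $p$ is odd.

In both cases this subgroup is transitive on the subsets of $\{1,\dots,n\}$ of each given size. So a character of $D$ which is not a power of the determinant has at least $n$ conjugates under it. As $m<n$, every member of $\mathcal V$ factors through the determinant.

Let $C\leq D$ be generated by $\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)$, where $\zeta$ has order $p$. By the previous paragraph, $r[\incl_C]$ is a multiple of the trivial representation. But $C\leq U(m)$, so $r[\incl_C]$ is the class of a faithful representation. This is a contradiction. For $p=2$ all the groups used consist of real matrices, and the same argument with real representations proves the assertion about $O(n)$.

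Now suppose that $n<p$, and let $T^n\leq U(n)$ be the diagonal torus. For $I\subseteq\{1,\dots,n\}$ with $|I|\leq m$, let $q_I\colon T^n\to U(m)$ be the sum of the coordinate characters indexed by $I$ and a trivial representation. Form, in any order, the sum
\[
f=\sum_{|K|\leq m}\ \sum_{I\subseteq K}(-1)^{|K\setminus I|}\,\Sigma Bq_I\ \colon\ \Sigma BT^n\longrightarrow\Sigma BU(m).
\]
In reduced homology $f$ is $\Sigma_n$-invariant, so it factors through the coinvariants $\widetilde H_*(\Sigma BU(n))$. Restrict it to $\Sigma BT^m$. If $K$ contains an index $i>m$, the terms $I$ and $I\cup\{i\}$ cancel in homology for all $I\subseteq K\setminus\{i\}$. The remaining terms add up to $\Sigma Bq_{\{1,\dots,m\}}$, which is surjective in homology. Hence the induced map $\widetilde H_*(\Sigma BU(n))\to\widetilde H_*(\Sigma BU(m))$ is a retraction.

By Lemma~\ref{l:average}, the map $(\Sigma BT^n)^\wedge\to(\Sigma BU(n))^\wedge$ has a section $\sigma$. The restriction of $f^\wedge\sigma$ to $(\Sigma BU(m))^\wedge$ is the identity in homology, so it is an equivalence. This gives a retraction for $k=1$, and hence for all $k\geq1$.
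\end{proof}

\begin{thebibliography}{BLO07}

\bibitem[BG75]{BG} J. C. Becker and D. H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem[Bou75]{Bo} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem[BK72]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BLO03]{BLO1} C. Broto, R. Levi and B. Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. 16 (2003), 779--856.

\bibitem[BLO07]{BLO2} C. Broto, R. Levi and B. Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. 11 (2007), 315--427.

\bibitem[CCG]{CCG} G. Carri\'on Santiago, N. Castellana and A. Gavira-Romero, \emph{Cellular approximations of fusion systems}, arXiv preprint, first version 2016.

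\bibitem[CDI02]{CDI} W. Chach\'olski, W. G. Dwyer and M. Intermont, \emph{The $A$-complexity of a space}, J. London Math. Soc. (2) 65 (2002), 204--222.

\bibitem[Che13]{Che} A. Chermak, \emph{Fusion systems and localities}, Acta Math. 211 (2013), 47--139.

\bibitem[Chr98]{Chr} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.

\bibitem[CS77]{CS} G. Cooke and L. Smith, \emph{Mod $p$ decompositions of co $H$-spaces and applications}, Math. Z. 157 (1977), 155--177.

\bibitem[DRV07]{DRV} A. D\'iaz, A. Ruiz and A. Viruel, \emph{All $p$-local finite groups of rank two for odd prime $p$}, Trans. Amer. Math. Soc. 359 (2007), 1725--1764.

\bibitem[DF96]{DF} E. Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem[DZ87]{DZ} W. G. Dwyer and A. Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

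\bibitem[Gro02]{Gr} J. Grodal, \emph{Higher limits via subgroup complexes}, Ann. of Math. (2) 155 (2002), 405--457.

\bibitem[HK88]{HK} J. C. Harris and N. J. Kuhn, \emph{Stable decompositions of classifying spaces of finite abelian $p$-groups}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 427--449.

\bibitem[JMO92]{JMO} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I and II}, Ann. of Math. (2) 135 (1992), 183--270.

\bibitem[Kel65]{Ke} G. M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. 61 (1965), 847--854.

\bibitem[Lan92]{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992), 135--244.

\bibitem[LL15]{LL} R. Levi and A. Libman, \emph{Existence and uniqueness of classifying spaces for fusion systems over discrete $p$-toral groups}, J. Lond. Math. Soc. (2) 91 (2015), 47--70.

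\bibitem[Lur11]{Lu} J. Lurie, \emph{Derived algebraic geometry XIII: rational and $p$-adic homotopy theory}, preprint, 2011.

\bibitem[MP89]{MP} S. A. Mitchell and S. B. Priddy, \emph{A double coset formula for Levi subgroups and splitting $BGL_n$}, Algebraic topology (Arcata, 1986), Lecture Notes in Math. 1370, Springer, 1989, 325--334.

\bibitem[Mor96]{Mo} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996), 347--373.

\bibitem[Qui78]{Qu} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem[Rag06]{Ra} K. Ragnarsson, \emph{Classifying spectra of saturated fusion systems}, Algebr. Geom. Topol. 6 (2006), 195--252.

\bibitem[Sna79]{Sn} V. P. Snaith, \emph{Algebraic cobordism and $K$-theory}, Mem. Amer. Math. Soc. 21 (1979), no. 221.

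\end{thebibliography}

\end{document}
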